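\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\title{A Short Proof for Balanced Allocation on Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Prob}[1]{\operatorname{\mathbf{Pr}}\left[#1\right]}
\newcommand{\viz}[1]{\operatorname{\mathtt{vis}}(#1)}

\begin{document}

\maketitle

\begin{abstract}
We consider a balls-into-bins process in which ball $t$ draws a random edge of a hypergraph $\Hc^{(t)}$ on $n$ bins, samples $d$ bins from that edge, and joins the least loaded of them. Greenhill, Mans and Pourmiri showed that if the hypergraphs are \emph{balanced}, are \emph{$\varepsilon$-visible} and satisfy a \emph{size} condition, then a linear number of balls produces maximum load at most $\log_d\log n+\Oh(1/\varepsilon)$, with high probability.

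We give a short, self-contained proof. Each ball reads its choices in random order and stops at the first empty bin. Following only the bins that were read gives a witness whose probability is controlled by a union bound over independent choices. No estimate on the number of empty bins in an edge is needed. As a result, the size condition can be dropped and $d$ may be as large as $n^{\varepsilon/8}$.
\end{abstract}

\section{Introduction}

In the $d$-choice process, balls arrive one at a time, and each joins the least loaded of $d$ bins sampled from a set of $n$ bins. The quantity of interest is the \emph{maximum load}, that is, the number of balls in the fullest bin. For $n$ balls with $d\ge2$ independent uniform samples each, Azar et al.~\cite{ABKU99} proved that it is $\log_d\log n+\Oh(1)$ with high probability.

Several authors have asked what happens when the samples of a ball are related. Kenthapadi and Panigrahy~\cite{KP06} let each ball sample the two ends of a random edge of an $n^{\varepsilon}$-regular graph, and found that this adds $\Oh(1/\varepsilon)$ to the maximum load. Recently, Bansal et al.~\cite{BPSS26} treated irregular graphs, using a different allocation rule. Godfrey~\cite{God08}, and then Berenbrink et al.~\cite{BBFN12}, let each ball inspect a whole random hyperedge of $\Omega(\log n)$ bins. Under a balancedness condition, they obtained maximum load one for a linear number of balls. Mitzenmacher~\cite{Mit14} proved the bound $\log_d\log n+\Oh(d)$ for samples generated by double hashing.

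Greenhill, Mans and Pourmiri~\cite{GMP23} studied Godfrey's model when a ball inspects only $d$ bins of its hyperedge. They introduced pair visibility and bounded the maximum load in terms of it. The purpose of this paper is to give a simpler proof of their main theorem.

\subsection{Our Results}

We keep the terminology of~\cite{GMP23}. The set of bins is $[n]=\{1,\ldots,n\}$. A ball has \emph{height} $h$ if it joins a bin which already holds exactly $h$ balls. We write $\log$ for the natural logarithm.

\subsubsection*{Balanced Allocation on Hypergraphs}

A \emph{dynamic $s$-uniform hypergraph} is a sequence $\Hc^{(t)}=([n],\Ec_t)$, $1\le t\le n$, of hypergraphs whose edges all have $s$ elements. Throughout, $H_t$ is a uniformly random member of $\Ec_t$.

\begin{definition}
\underline{\sf Balancedness:}\ The dynamic hypergraph is \emph{$\beta$-balanced} if $\Prob{i\in H_t}\le\beta s/n$ for all bins $i$ and rounds $t$.
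\end{definition}

\begin{definition}
\underline{\sf Visibility:}\ For distinct bins $i,j$, let $\viz{i,j}$ count the rounds $t$ in which some edge of $\Ec_t$ contains both. The dynamic hypergraph is \emph{$\varepsilon$-visible} if $\viz{i,j}\le sn^{1-\varepsilon}$ for all $i\ne j$.
\end{definition}

\begin{definition}[Balanced Allocation]
The bins start empty. Independently for $t=1,\ldots,n$, ball $t$ draws $H_t$ and then a uniformly random $d$-subset $D_t$ of $H_t$. It joins a bin chosen uniformly from the least-loaded bins of $D_t$.
\end{definition}

\begin{theorem}\label{thm:main}
Fix constants $\beta\ge1$ and $c>0$, let $n$ be sufficiently large in terms of them, and put $m=\lfloor n/(32\beta)\rfloor$. Let $\varepsilon=\varepsilon(n)\in(0,1)$, and let $d=d(n)$ be an integer with $2\le d\le\min\{s,n^{\varepsilon/8}\}$. Run balanced allocation on a $\beta$-balanced, $\varepsilon$-visible dynamic $s$-uniform hypergraph. Then, with probability at least $1-n^{-c}$, for every positive integer $\gamma$ with $\gamma m\le n$, the maximum load after $\gamma m$ balls is at most
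\[
\gamma\big(\log_d\log n+\Oh(1/\varepsilon)\big).
\]
The implied constant depends only on $c$.
\end{theorem}

\begin{remark}
Theorem~\ref{thm:main} contains both upper bounds of~\cite[Theorem~1]{GMP23}, the first being the case $\gamma=1$. That theorem assumes $d=o(\varepsilon\log n)$, which gives $d\le(\varepsilon\log n)/8\le n^{\varepsilon/8}$ for large $n$. It also assumes the \emph{size property}, namely $s=\Omega(\log n)$ and $|\Ec_t|\le n^{\Oh(1)}$. Its authors suggest that this property might be relaxed, and we use neither part of it.
\end{remark}

\underline{Proof Technique:}\ A given bin may be \emph{sampled} by about $d$ balls, so a direct union bound loses a factor of $d$ for each ball in a witness. To avoid this loss, the proof in~\cite{GMP23} first argues that a ball \emph{lands} in a given bin with probability $\Oh(1/n)$. That step uses the size property, two lemmas of~\cite{BBFN12}, a coupling and a second-moment estimate. It is then combined with a separate enumeration of trees.

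We break ties by listing the samples in random order. Once we specify the position $a$ of a ball's bin in its list, the factor $d$ disappears. Specifying the positions is cheap, because position $a$ can be used only if the $a-1$ earlier bins are occupied. We put those bins and their balls into the witness. Apart from a few balls which meet a bin seen before, the positions in a witness with $k$ balls then sum to at most $2k$. So they can be chosen in at most $4^k$ ways, whatever the value of $d$. This count replaces both of the steps above.

The other ingredients are known, and we prove them in the form we need. The plan of showing that a high load forces either a large witness or many repetitions is that of the witness tree method~\cite{KP06,V03}. The blue-red coloring, the pair estimate~\eqref{eq:pair} and the monotonicity argument for $\gamma>1$ are adapted from~\cite{GMP23}. Recursively following the occupied cells that a key has probed is familiar from open addressing; compare the dependency sets of Schmidt and Siegel~\cite{SS90}.

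\section{Balanced Allocation with Ordered Choices}\label{sec:main}

In this section we prove Theorem~\ref{thm:main}, deferring one counting argument to Section~\ref{sec:prob}. Let the \emph{list} $L_t=(L_t(1),\ldots,L_t(d))$ be a uniformly random ordering of $D_t$, and send ball $t$ to the first least-loaded bin of $L_t$. This breaks ties uniformly, and makes the process a function of the independent lists $L_t$. The ball has \emph{position} $a$ if it joins $L_t(a)$.

A \emph{block} is a set of $m$ consecutive balls. Except in the last step of the proof of Theorem~\ref{thm:main}, we fix a block $I$ and allocate only its balls, starting from empty bins. Given $H_t$, each entry of $L_t$ is uniform on $H_t$. Hence balancedness gives, for every bin $i$ and every $a\in[d]$,
\begin{equation}\label{eq:single}
\sum_{t\in I}\Prob{L_t(a)=i}\le\frac{\beta m}{n}\le\frac1{32}.
\end{equation}
For $i\ne j$, the probability that $\{i,j\}\subseteq H_t$ is at most $\beta s/n$, and is nonzero in only $\viz{i,j}$ rounds. Therefore
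\begin{equation}\label{eq:pair}
\sum_{t\in I}\Prob{\{i,j\}\subseteq D_t}\le sn^{1-\varepsilon}\cdot\frac{\beta s}{n}\cdot\frac{d(d-1)}{s(s-1)}\le\beta d^2n^{-\varepsilon}=:q.
\end{equation}

\paragraph*{Construction of the Witness.}
Say that a ball of height $0$ and position $a$ \emph{probes} the first $a$ bins of its list, and that a ball of positive height probes all $d$ of them. In other words, a ball stops reading its list when it finds an empty bin. Once it has been placed, every bin that it probed is nonempty.

Given a bin $v$ and a moment of the process, we grow a sequence of \emph{discovered} bins, initially $(v)$. Take the bins of the sequence in turn, and visit the balls of each from top to bottom. On visiting a ball, append the undiscovered bins that it probed, in the order of its list. Stop when all balls in all discovered bins have been visited. The sequence of visited balls is the \emph{witness} of $v$. These balls are distinct. If there are $k\ge1$ of them, then at most $k$ bins are discovered, since all discovered bins are nonempty.

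\begin{definition}[Blue-red coloring]
A ball of the witness is \emph{red} if it probed a bin, other than its own, which had been discovered before the ball was visited. Otherwise it is \emph{blue}.
\end{definition}

\begin{lemma}[Key Lemma]\label{lem:key}
Let $K,R$ be positive integers and put $\theta=64d^2Kq$. With probability at least $1-n(2^{-K}+\theta^R)$, at all times every witness has at most $K$ balls and fewer than $R$ red balls.
\end{lemma}

The proof is given in Section~\ref{sec:prob}. The next lemma turns this into a bound on the load.

\begin{lemma}\label{lem:load}
If the witness of $v$ has $k\ge1$ balls, $r$ of them red, then the load $\ell$ of $v$ is at most $\log_dk+r+1$.
\end{lemma}

\begin{proof}
Let $b_h$ count the blue balls of height at least $h$, so that $k\ge b_0\ge b_1\ge\cdots$. A blue ball of height at least $h+1$ discovers $d-1$ bins. Each of them had load at least $h+1$ when that ball arrived, and so contains a ball of height $h$. No bin is discovered twice, so the witness has at least $(d-1)b_{h+1}$ balls of height exactly $h$. If $h<\ell$, it has at least one such ball, in $v$. Thus
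\[
b_h\ge\max\{1,\,d\,b_{h+1}\}
\]
for every $h\in\{0,\ldots,\ell-1\}$ which is not the height of a red ball. There are at least $\ell-r$ such values of $h$, and so $k\ge d^{\ell-r-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put
\[
K=\lceil(c+2)\log_2n\rceil,\qquad R=\lceil10(c+2)/\varepsilon\rceil,\qquad M=\log_dK+R.
\]
Then $M=\log_d\log n+\Oh(1/\varepsilon)$. We claim that a block, allocated into empty bins, has maximum load at most $M$ with probability at least $1-2n^{-c-1}$.
\begin{itemize}
\item {\bf Case 1:} $n^\varepsilon\ge\log^4n$. Here $K=\Oh(n^{\varepsilon/4})$ and $d^4\le n^{\varepsilon/2}$, so $\theta=64\beta d^4Kn^{-\varepsilon}=\Oh(n^{-\varepsilon/4})$. For large $n$ this is at most $n^{-\varepsilon/10}$, and the claim follows from Lemmas~\ref{lem:key} and~\ref{lem:load}.

\item {\bf Case 2:} $n^\varepsilon<\log^4n$. Now no bin is likely even to be sampled $R$ times. Indeed, for large $n$,
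\[
\frac dR\le d\varepsilon\le\sqrt{\log n}\cdot\frac{4\log\log n}{\log n}\le(\log n)^{-2/5}\le n^{-\varepsilon/10}.
\]
By~\eqref{eq:single} and independence, a given bin is sampled by at least $R$ balls of the block with probability at most $(d/32)^R/R!\le(d/R)^R\le n^{-c-2}$. Summing over the bins gives the claim.
\end{itemize}

It remains to combine blocks. Let $x\le y$ be load vectors, compared coordinatewise, and add to each a ball with the same list. We check that the inequality persists. It could fail only if the ball joins, under $x$, a bin $i$ with $x_i=y_i$. In that case every bin $j$ of the list satisfies $y_j\ge x_j\ge x_i=y_i$, and the second inequality is strict if $j$ precedes $i$. So the ball joins $i$ under $y$ as well.

Consequently, raising all loads to the current maximum before a block can only increase the loads after it. From equal loads, the block makes the same decisions as from empty bins. Hence the maximum load after $\gamma$ blocks is at most the sum of the maximum loads that they produce separately from empty bins. Apply the claim to each of the $\lfloor n/m\rfloor=\Oh(1)$ successive blocks. With probability at least $1-n^{-c}$, this sum is at most $\gamma M$ for every $\gamma\le n/m$.
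\end{proof}

\section{Appearance Probability of a Witness}\label{sec:prob}

In this section we prove Lemma~\ref{lem:key}. We begin with witnesses of a prescribed size.

\begin{lemma}\label{lem:count}
Fix a bin $v$ and integers $k\ge1$ and $0\le r\le k$. The probability that, at some time, the witness of $v$ has exactly $k$ balls and exactly $r$ red balls is at most
\[
4^{-k}\binom kr(32dkq)^r.
\]
\end{lemma}

\begin{proof}
The \emph{pattern} of such a witness states, for each $j\in[k]$, the color of the $j$-th visited ball, its position $a_j$, and whether its height is $0$. A blue ball discovers at least $a_j-1$ bins, and at most $k$ bins are discovered in all. So the positions of the blue balls sum to at most $2k$. They are determined by their set of partial sums, which is a subset of $[2k]$. Choosing the colors, the balls of height $0$, the blue positions and the red positions, we find at most
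\begin{equation}\label{eq:patterns}
\binom kr\cdot2^k\cdot4^k\cdot d^r
\end{equation}
patterns.

Fix a pattern. Call $((t_1,\lambda_1),\ldots,(t_k,\lambda_k))$ a \emph{record} if, in some outcome and at some time, the witness of $v$ has this pattern and consists of the balls $t_1,\ldots,t_k$, with lists $\lambda_1,\ldots,\lambda_k$. The set of records is not random. The balls of a record are distinct and the lists are independent, so the probability that the pattern ever occurs at $v$ is at most
\begin{equation}\label{eq:records}
\sum_{\text{records}}\ \prod_{j=1}^k\Prob{L_{t_j}=\lambda_j}.
\end{equation}

The pattern and the first $j-1$ pairs of a record allow us to replay the construction up to the $j$-th visit. Indeed, the pattern says how much of each list was probed, and we move on to the next bin exactly after a ball of height $0$. So these data determine the set $S_j$ of bins discovered so far, where $|S_j|\le k$, and the bin $v_j\in S_j$ which holds the $j$-th ball. With the first $j-1$ pairs fixed, sum $\Prob{L_{t_j}=\lambda_j}$ over all possible next pairs $(t_j,\lambda_j)$.
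\begin{itemize}
\item If the $j$-th ball is blue, we use only that $\lambda_j(a_j)=v_j$. By~\eqref{eq:single}, the sum is at most $1/32$.
\item If it is red, then $\lambda_j$ contains $v_j$ and another bin of $S_j$. By~\eqref{eq:pair}, the sum is at most $kq$.
\end{itemize}
Summing out the pairs in the order $j=k,k-1,\ldots,1$ shows that~\eqref{eq:records} is at most $32^{-(k-r)}(kq)^r$. Multiplying by~\eqref{eq:patterns} proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
We may assume that $\theta\le1$. Call a witness \emph{bad} if it has more than $K$ balls or at least $R$ red balls. Suppose that a bad witness first appears when ball $\tau$ is placed, and that it is the witness of $v$. We show that it has at most $2dK$ balls.

Just before ball $\tau$ is placed, run the construction from $v$ and from each bin of $D_\tau$, and let $U$ be the set of all bins discovered. No witness is bad yet, so $U$ holds at most $(d+1)K$ balls. Every bin probed by a ball in $U$ belongs to $U$. This remains true after ball $\tau$ is placed, because $D_\tau\subseteq U$. Hence the new witness of $v$ stays within $U$, and it has at most $(d+1)K+1\le2dK$ balls.

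For $k\le2dK$ we have $32dkq\le\theta$. Summing the bound of Lemma~\ref{lem:count} over $v$ and over the bad pairs $(k,r)$ in this range, we conclude that a bad witness appears with probability at most
\[
n\sum_{k>K}4^{-k}\sum_{r}\binom kr\theta^r+n\sum_{k\ge1}4^{-k}\sum_{r\ge R}\binom kr\theta^r
\le n\sum_{k>K}2^{-k}+n\theta^R\sum_{k\ge1}2^{-k}.
\]
The right-hand side equals $n(2^{-K}+\theta^R)$, as required.
\end{proof}

\end{document}
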